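# Even-primitive vectors in induced $GL(m|n)$-supermodules by Gauss factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko proved that certain determinantal expressions $\pi_{I|J}$ form a basis of the even-primitive vectors of a given weight in the induced $GL(m|n)$-supermodule $H^0_G(\lambda)$, when $\lambda$ is robust. We observe that each $\pi_{I|J}$ is the highest vector times a monomial in the entries of one matrix $z$, obtained by Gauss factorization. The theorem then follows from a single substitution. The proof uses only the definition of the induced module and Cramer's rule, and needs fewer hypotheses than the original theorem.

## 1. Known results and what is new

The main theorem of Marko's paper [M1] is Theorem 4.4. It says that if $\operatorname{char}K=0$, the multi-index $(I|J)$ is admissible, $\lambda$ is $(I|J)$-robust and $(\lambda_{I|J})_m\ge n$, then the vectors $\pi_{K|L}$, for admissible $(K|L)$ of the same content as $(I|J)$, form a basis of the even-primitive vectors of weight $\lambda_{I|J}$. The terms are defined in Section 2.

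The proof in [M1] has three parts.

1. Primitivity is checked by computing the action of superderivations, first for $n=1$ and $m=1$ and then in general.
2. Independence is proved with a filtration by height.
3. Spanning is a dimension count. It uses the irreducibility of typical induced modules, the Berele–Regev branching rule [BR], and an enumeration of Littlewood–Richardson tableaux.

In [M2], Marko constructed bases for non-robust weights in characteristic zero, using tableau combinatorics. The simplest proof of Theorem 4.4 known to me is his later one [M3, Proposition 2.1], also in characteristic zero. It removes the hypothesis $(\lambda_{I|J})_m\ge n$ and replaces part 3 by a leading-weight argument based on the simplicity of $H^0_{G_{ev}}(\lambda)$. It still imports parts 1 and 2 from [M1]. Proposition 2.2 of [M3] adds that, in characteristic zero, every even-primitive vector is a combination of the $\pi_{K|L}$.

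**What is new** is the factorization $\pi_S=v\,z_S$ in (5) below and the proof it gives. This one formula replaces all three parts. The proof needs no superderivations, no ordering of weights or monomials, no irreducibility theorem and no dimension count. It quotes no result from [M1], [M2] or [M3]. It also works unchanged in positive characteristic.

Studying highest weight vectors through the Gauss decomposition is a classical idea, namely Zhelobenko's method of $Z$-invariants [Zh]. In characteristic zero, the *number* of primitive vectors also follows from the tensor product formula of Parthasarathy, Ranga Rao and Varadarajan [PRV], which refines a bound of Kostant [Ko]. We do not use these results.

Sections 2 and 3 contain the statement and the whole proof. Section 4 is a supplement, giving short proofs of the other two theorems of [M1] in the same coordinates.

## 2. Definitions and statement

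Let $K$ be algebraically closed of characteristic different from $2$. Let $G=GL(m|n)$, let $B$ be its lower triangular Borel subsupergroup, and let $G_{ev}=GL(m)\times GL(n)$. The generic matrix $C$ of $G$ factors uniquely as

$$
C=\begin{pmatrix}1&0\\x&1\end{pmatrix}
\begin{pmatrix}a&0\\0&d\end{pmatrix}
\begin{pmatrix}1&y\\0&1\end{pmatrix}. \tag{1}
$$

Here $a=C_{11}$, $y=C_{11}^{-1}C_{12}$ and $d=C_{22}-C_{21}C_{11}^{-1}C_{12}$. The even entries of $a,d$ and the odd entries of $x,y$ are coordinates on $G$. We number the rows and columns of each block from $1$. Let

$$R=K[G_{ev}]\otimes\Lambda(y_{ij})$$

be the algebra of regular functions of $a,d,y$.

Fix a dominant weight $\lambda=(\lambda^+_1,\dots,\lambda^+_m\,|\,\lambda^-_1,\dots,\lambda^-_n)$. The induced supermodule $H=H^0_G(\lambda)$ consists of the $f\in K[G]$ with $f(bC)=\lambda(b)f(C)$ for $b\in B$, and $G$ acts by right translation. Invariance under matrices like the first factor of (1) says that $f$ does not involve $x$. So $H$ is the set of $f\in R$ such that

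$$
f(ba,\,b'd,\,y)=\lambda(b,b')\,f(a,d,y) \tag{2}
$$

for all lower triangular $(b,b')\in G_{ev}$, where $\lambda(b,b')=\prod_i b_{ii}^{\lambda_i^+}\prod_j (b'_{jj})^{\lambda_j^-}$. By (1), an element $(g,h)\in G_{ev}$ acts by

$$
((g,h)f)(a,d,y)=f(ag,\,dh,\,g^{-1}yh). \tag{3}
$$

This is the realization $H=H^0_{G_{ev}}(\lambda)\otimes\Lambda(Y)$ used in [M1], following [Zu], with $Y$ the span of the $y_{ij}$. The *$k$-th floor* $F_k$ is the part of $H$ of degree $k$ in $y$.

A weight vector is *even-primitive*, or just *primitive*, if it is fixed by the group $U\subset G_{ev}$ of pairs of upper unitriangular matrices. In the notation of [M1], this means that it is killed by the even superderivations ${}_{kl}D$ with $k>l$ and by their divided powers.

**Marko's vectors.** Let $D^+(i_1,\dots,i_s)$ be the minor of $a$ in the first $s$ rows and the listed columns, and define $D^-$ in the same way from $d$. Put $\Delta^\pm_s=D^\pm(1,\dots,s)$. Empty minors equal $1$. With $\lambda^+_{m+1}=\lambda^-_{n+1}=0$, set

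$$
v=\prod_{i=1}^m(\Delta_i^+)^{\lambda_i^+-\lambda_{i+1}^+}\prod_{j=1}^n(\Delta_j^-)^{\lambda_j^--\lambda_{j+1}^-},
$$

$$
\rho_{ij}=\sum_{r=i}^m\sum_{s=1}^j D^+(1,\dots,i-1,r)\,(-1)^{s+j}D^-(1,\dots,\widehat s,\dots,j)\,y_{rs}.
$$

For $S\subseteq\{1,\dots,m\}\times\{1,\dots,n\}$, taking products in lexicographic order, put

$$
y_S=\prod_{(i,j)\in S}y_{ij},\qquad
\pi_S=v\prod_{(i,j)\in S}\frac{\rho_{ij}}{\Delta_i^+\Delta_{j-1}^-}.
$$

The element $\pi_S$ lies in the ring $R^\circ\supseteq R$ obtained by inverting all $\Delta^\pm_s$.

If $S$ has $r_i$ elements in row $i$ and $c_j$ elements in column $j$, its *content* is

$$\gamma(S)=(-r_1,\dots,-r_m\,|\,c_1,\dots,c_n).$$

This is the weight of $y_S$. We consider the following condition on a content:

$$
r_i\le\lambda_i^+-\lambda_{i+1}^+\quad(i<m),\qquad
c_j\le\lambda_{j-1}^--\lambda_j^-\quad(j>1). \tag{4}
$$

**Theorem 1.**

**(a)** *The $\pi_S$ are linearly independent. Every primitive vector $f\in H$ of weight $\lambda+\gamma$ is a linear combination of the $\pi_S$ with $\gamma(S)=\gamma$. The coefficient of $\pi_S$ is the coefficient of $y_S$ in $f(1,1,y)$.*

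**(b)** *Suppose that $\gamma$ is the content of a $k$-element set and satisfies (4). Then the $\pi_S$ with $\gamma(S)=\gamma$ form a basis of the space of primitive vectors of weight $\lambda+\gamma$ in $F_k$.*

An *admissible* multi-index $(I|J)$ in [M1] is the lexicographic listing of a set $S$ for which $\lambda_{I|J}=\lambda+\gamma(S)$ is dominant, and then $\pi_{I|J}=\pi_S$. *Robustness* is condition (4) together with $r_m\le\lambda_m^+$. Thus (b) is [M1, Theorem 4.4] without the hypotheses $\operatorname{char}K=0$, $(\lambda_{I|J})_m\ge n$ and $r_m\le\lambda_m^+$.

## 3. Proof of Theorem 1

The leading principal minors of $a$ and $d$ are invertible in $R^\circ$. So there are unique factorizations

$$a=\ell u,\qquad d=\ell'u',$$

with $\ell,\ell'$ lower triangular and $u,u'$ upper unitriangular. Put

$$z=u\,y\,u'^{-1}.$$

**The $\pi_S$ are monomials.** Left multiplication by a lower triangular matrix multiplies every minor in the first $s$ rows by the product of its first $s$ diagonal entries. Hence $v=\lambda(\ell,\ell')$, and a ratio of two such minors of equal size can be computed on $u$ or $u'$. This gives, for $r\ge i$ and $s\le j$,

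$$
\frac{D^+(1,\dots,i-1,r)}{\Delta_i^+}=u_{ir},\qquad
\frac{(-1)^{s+j}D^-(1,\dots,\widehat s,\dots,j)}{\Delta_{j-1}^-}=(u'^{-1})_{sj}.
$$

The first is the determinant of a triangular matrix. The second is Cramer's rule for the leading $j\times j$ block of $u'$. Therefore $\rho_{ij}/(\Delta_i^+\Delta_{j-1}^-)=z_{ij}$, and

$$
\pi_S=v\,z_S,\qquad\text{where } z_S=\prod_{(i,j)\in S}z_{ij}. \tag{5}
$$

**Symmetries.** The substitutions in (2) and (3) have the following effects, by uniqueness of the factorizations.

| Substitution | $\ell,\ \ell'$ | $u,\ u'$ | $v$ | $z$ |
|---|---|---|---|---|
| (2), with $(b,b')$ lower triangular | $b\ell,\ b'\ell'$ | $u,\ u'$ | $\lambda(b,b')v$ | $z$ |
| (3), with $(g,h)\in U$ | $\ell,\ \ell'$ | $ug,\ u'h$ | $v$ | $z$ |
| (3), with $(g,h)$ diagonal | $\ell g,\ \ell'h$ | $g^{-1}ug,\ h^{-1}u'h$ | $\lambda(g,h)v$ | $g^{-1}zh$ |

So $\pi_S$ satisfies (2), is fixed by $U$, and has weight $\lambda+\gamma(S)$.

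**Proof of (a).** At $a=d=1$ we have $\pi_S=y_S$, so the $\pi_S$ are independent.

Let $f\in H$ be primitive. Its $U$-invariance and (2) are identities of regular functions, so we may substitute matrices with even entries in $R^\circ$. Taking $(g,h)=(u^{-1},u'^{-1})$ in (3), and then using (2), we get

$$
\boxed{\,f(a,d,y)=f(\ell,\ell',z)=v\,f(1,1,z).\,}
$$

Thus if $f(1,1,y)=\sum_S f_S\,y_S$ with $f_S\in K$, then $f=\sum_S f_S\,\pi_S$ by (5). Comparing weights shows that only sets of content $\gamma$ occur.

**Proof of (b).** Condition (4) says that $v$ cancels the denominators in the definition of $\pi_S$, apart from powers of $\Delta_m^+=\det a$, which is a unit of $R$. Hence $\pi_S\in R$. By the table, $\pi_S$ is a primitive vector of $F_k$ of weight $\lambda+\gamma$. Now apply (a). $\qquad\blacksquare$

**Remark.** The proof never uses that the $y_{ij}$ anticommute. Replacing $\Lambda(Y)$ by the tensor algebra, and sets $S$ by sequences, gives the same theorem for $H^0_{G_{ev}}(\lambda)\otimes Y^{\otimes k}$. This recovers the remaining assertions of [M3, Propositions 2.1 and 2.2].

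## 4. Supplement: the other two theorems of [M1]

### 4.1. The odd superderivations

The right superderivation ${}_{pq}D$ of [M1] sends $c_{st}$ to $\delta_{tp}c_{sq}$. Equivalently,

$$f\big(C(1+E_{qp}\varepsilon)\big)=f+\big((f)\,{}_{pq}D\big)\,\varepsilon,$$

where $E_{qp}$ is a matrix unit and $\varepsilon$ is a parameter of the same parity as $c_{pq}$, with $\varepsilon^2=0$. We write these operators on the left and abbreviate

$$
e^+_{rk}={}_{kr}D,\qquad e^-_{ls}={}_{m+s,m+l}D,\qquad P_{kl}={}_{k,m+l}D,\qquad Q_{kl}={}_{m+l,k}D,
$$

for $1\le k,r\le m$ and $1\le l,s\le n$. The $e^\pm$ are the matrix units of $\mathfrak{gl}(m)$ and $\mathfrak{gl}(n)$, acting through (3).

The next theorem contains [M1, Theorem 2.19]. The proof there uses Jacobi's theorem on minors and Muir's law of extensible minors.

**Theorem 2.** *For every regular function $w(a,d)$,*

$$
P_{kl}w=\sum_{r=1}^m(e^+_{rk}w)\,y_{rl}+\sum_{s=1}^n(e^-_{ls}w)\,y_{ks},\qquad Q_{kl}w=0. \tag{6}
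$$

*Proof.* Right multiplication by $1+E_{k,m+l}\varepsilon$ changes (1) only by adding $\varepsilon$ to $y_{kl}$. So $Q_{kl}$ is the right partial derivative in $y_{kl}$, and it kills $w$.

For $P_{kl}$, let $X$ be the $n\times m$ matrix $E_{lk}\varepsilon$. Since $\varepsilon^2=0$,

$$
\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\X&1\end{pmatrix}
=\begin{pmatrix}1&0\\X&1\end{pmatrix}
\begin{pmatrix}1+yX&0\\0&1-Xy\end{pmatrix}
\begin{pmatrix}1&y-yXy\\0&1\end{pmatrix}.
$$

So $a$ becomes $a(1+yX)$ and $d$ becomes $d(1-Xy)$. As $\varepsilon$ is odd,

$$yX=\sum_rE_{rk}\,y_{rl}\varepsilon,\qquad -Xy=\sum_sE_{ls}\,y_{ks}\varepsilon.$$

The chain rule gives (6). $\qquad\blacksquare$

### 4.2. Composition factors on the first floor

Write $\pi_{kl}=\pi_{\{(k,l)\}}$ and let $\lambda_{kl}$ be its weight. Let $L(\nu)$ be the simple $G$-supermodule of highest weight $\nu$, taken up to parity. Put

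$$
\alpha_k=\lambda_k^++m-k,\qquad \beta_l=\lambda_l^-+1-l,\qquad \omega_{kl}=\alpha_k+\beta_l.
$$

**Theorem 3.** *Suppose that $\lambda$ and $\mu=\lambda_{ij}$ are dominant, that $\alpha_1,\dots,\alpha_m$ are distinct in $K$, and that $\beta_1,\dots,\beta_n$ are distinct in $K$. Then $L(\mu)$ is a composition factor of $H$ if and only if $\omega_{ij}=0$ in $K$. In that case the image of $\pi_{ij}$ is the highest weight vector of a subquotient isomorphic to $L(\mu)$.*

Distinctness is automatic in characteristic zero. In characteristic $p$, the alcove hypothesis of [M1] includes $0<\alpha_k-\alpha_{k'}<p$ for $k<k'$, and likewise for the $\beta_l$. So Theorem 3 contains [M1, Theorem 5.7].

Here we use standard highest weight theory and the PBW theorem for $\operatorname{Dist}(G)$ [BK]. We also use the quadratic Casimir element of $\mathfrak{gl}(m|n)$ [CW]. It commutes with $G$ and acts on a highest weight vector of weight $\nu$ by

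$$
c(\nu)=\sum_k\nu_k^+(\nu_k^++m-n+1-2k)-\sum_l\nu_l^-(\nu_l^-+m+n+1-2l).
$$

*Proof of necessity.* A nonzero submodule of $H$ meets $F_0$, because the $Q_{kl}$ are the partial derivatives in $y$. It therefore contains a primitive vector of $F_0$, which is a multiple of $v$ by Theorem 1(a). Generalized eigenspaces of the Casimir element are submodules, so its only eigenvalue on $H$ is $c(\lambda)$. If $L(\mu)$ occurs in $H$, then $0=c(\lambda)-c(\mu)=2\omega_{ij}$ in $K$.

*Proof of sufficiency.* As in [M1], define $\phi$ on $F_1=F_0\otimes Y$ by $\phi(w\,y_{kl})=P_{kl}w$. By (3) and (6), $\phi=\Omega^++\Omega^-$, where

$$
\Omega^+=-\sum_{r,k}e^+_{rk}\otimes e^+_{kr},\qquad \Omega^-=\sum_{l,s}e^-_{ls}\otimes e^-_{sl}.
$$

These invariant tensors commute with $G_{ev}$ and with each other.

By Theorem 1(a), every primitive vector of $F_1$ is a multiple of a single $\pi_{kl}$. Hence any $\pi_{kl}$ lying in $F_1$ is an eigenvector of $\Omega^\pm$, and the eigenvalue is the coefficient of $y_{kl}$ in $\Omega^\pm\pi_{kl}$ at $a=d=1$. Since $\pi_{kl}=\sum_{r,s}v\,u_{kr}(u'^{-1})_{sl}\,y_{rs}$, the two eigenvalues are

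$$
\sum_{r\ge k}e^+_{kr}(v\,u_{kr})\Big|_{a=d=1}=\lambda_k^++(m-k)=\alpha_k,
$$

$$
\sum_{s\le l}e^-_{sl}\big(v\,(u'^{-1})_{sl}\big)\Big|_{a=d=1}=\lambda_l^--(l-1)=\beta_l.
$$

Indeed, the terms $r=k$ and $s=l$ give the weight of $v$. The other terms are derivatives along $U$, where $v=1$, $u=a$ and $u'=d$.

Dominance of $\mu$ is condition (4) for $S=\{(i,j)\}$, so $\pi_{ij}\in F_1$. Let $M\subseteq F_1$ be the joint generalized eigenspace of $(\Omega^+,\Omega^-)$ for $(\alpha_i,\beta_j)$. A vector of maximal weight in $M$ is primitive, so by distinctness it is a multiple of $\pi_{ij}$. Thus $\mu$ is a maximal weight of $M$, and $M_\mu=K\pi_{ij}$.

The map $\phi$ preserves the decomposition of $F_1$ into joint generalized eigenspaces and their weight spaces. If $\omega_{ij}=0$, it kills the summand $M_\mu$. Hence $\pi_{ij}\notin\phi(F_1)$.

Let $N$ be the $G$-submodule generated by $F_0$. By PBW, it is spanned by products of the $P_{kl}$ applied to $F_0$. Comparing weights, each $P_{kl}$ raises the floor by one, so $N\cap F_1=\phi(F_1)$. The image of $\pi_{ij}$ in $H/N$ is therefore nonzero. It is fixed by $U$, and it is killed by every $Q_{kl}$ because $Q_{kl}\pi_{ij}\in F_0\subseteq N$. So it is a highest weight vector for $G$, and the submodule it generates has $L(\mu)$ as a quotient. $\qquad\blacksquare$
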